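# A short proof of the Liu–Tian theorem on cubic triple product Selmer groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Tian proved that if the diagonal Shimura curve in a quaternionic Hilbert threefold has nonzero Abel–Jacobi class, then the corresponding triple product Selmer group has rank one. We give a short proof under weaker hypotheses, including both of the reciprocity laws that it needs. One follows from the Eichler–Shimura relation applied to the curve. The other follows from an identity between divisors on a period domain.

## 1. Introduction

Let $F$ be a totally real cubic field with Galois closure $\tilde F$, and let $E/F$ be an elliptic curve. Put
$$N=(\otimes\mathrm{Ind}_F^{\mathbb Q}\,T_pE)(-1),\qquad V=N[1/p].$$
Thus $V$ is the $p$-adic realisation of the motive $\mathsf M(E)$ of [LT]. The Weil pairing gives a perfect pairing $N\times N\to\mathbb Z_p(1)$.

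Let $B$ be an indefinite quaternion division algebra over $\mathbb Q$. The inclusion $B^\times\subset(B\otimes F)^\times$ and neat levels $K^\flat\subset K$ give a finite map $\theta:Y\to X$ from a Shimura curve to a Shimura threefold. Let $I$ be the Hecke ideal generated by $T_v-a_v(E)$ and $S_v-1$ for almost all $v$. The Abel–Jacobi image of $\theta_*[Y]$ is a class
$$\Theta\in H^1\big(\mathbb Q,\,H^3(X_{\overline{\mathbb Q}},\mathbb Q_p(2))/I\big).$$

**Theorem.** *Assume:*

(a) *$p\ge 11$, $p\ne13$, $p$ is unramified in $F$, $E$ has good reduction above $p$, and $K^\flat$, $K$ are hyperspecial at $p$;*

(b) *the image of $G_{\tilde F}$ on $\bigoplus_{\tau:F\to\tilde F}E^\tau[p]$ consists of all triples in $\mathrm{GL}_2(\mathbb F_p)^3$ with equal determinants.*

*If $\Theta\neq0$, then $\dim_{\mathbb Q_p}H^1_f(\mathbb Q,V)=1$.*

### Previous work

The main theorem of Liu and Tian [LT, Theorem 1.5 = Theorem 5.7] has this conclusion for a "perfect pair" $(p,\mathfrak r)$. Their assumption (E0) makes $B$ a division algebra, and perfectness includes (a) and (b). So the Theorem contains theirs. They also require multiplicity one modulo $p$, residual ramification at a chosen prime, $p\neq19$, and further coprimality conditions.

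Theirs is the only proof I know. It follows the method of Bertolini and Darmon [BD], which needs two reciprocity laws.

- For the law at a prime of good reduction, they describe the supersingular locus and prove an arithmetic level raising theorem. This uses auxiliary unitary Shimura varieties, Goren–Oort cycles and their intersection matrix [TX1, TX2], and Ihara's lemma for Shimura curves over $F$ (see [MS]).
- The law at a prime of bad reduction is quoted from Liu's 98-page paper [Li], which analyses a semistable resolution of the threefold. Applying it requires a further multiplicity one argument.

### What is new

We replace both laws by Propositions 2 and 3, and prove them directly. No result of [LT], [Li], [TX1], [TX2] or [MS] is used. We do not reprove the theorems of [LT] on supersingular loci and level raising, because the Selmer bound does not need them.

The idea that one-sided reciprocity laws suffice, without Ihara's lemma, appears in other settings in work of Xie [Xi] and Sweeting [Sw]. Sweeting also moves cycles into the supersingular locus with a Hecke operator, using [TX2], and uses Scholze's argument [Sc, §5] as we do in Lemma 1. Our contribution is the pair of geometric arguments in §3 and §4.

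## 2. Set-up and standard inputs

The condition $\Theta\ne0$ survives shrinking the levels at an auxiliary prime and omitting finitely many Hecke operators. It also survives dividing $X$ and $Y$ by the centres, since the centre acts trivially on $H^3/I$. So we use **adjoint groups** and sufficiently small levels. The correspondences $T_v$ are then symmetric.

Fix a finite set $\Sigma$ of primes containing $2$, $p$ and all bad primes for $F,E,B,K,K^\flat$. Let $d$ be a squarefree product of primes outside $\Sigma$ that are inert in $F$. Let $B_d$ be the quaternion algebra of discriminant $d\cdot\operatorname{disc}B$. Keep the levels away from $d$, and use the units of the maximal orders at primes dividing $d$. This gives
$$\theta:Y_d\to X_d .$$
For $d=1$ and $d=\ell q$, with $\ell,q$ prime, these are a curve and a threefold. We write $[Y_d]$ for the class of the pushforward cycle. For $d=\ell$ they are finite sets, and for a function $f$ on $X_\ell$ we put
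$$\mathrm{Per}(f)=\sum_{y\in Y_\ell}f(\theta y).$$

On $X_d$ we use the $T_v$ with $v$ prime to $\Sigma$ and $d$, and set $\mathfrak m=(I,p)$. A function, linear form or class is *eigen* if each such $T_v$ acts on it by $a_v(E)$. Put $\Lambda=\mathbb Z/p^n$ and $N_n=N/p^n$.

**Models** [Zi]. For an inert prime $r\notin\Sigma$, the threefold $X_d$ has a projective model $\mathcal X$ over $\mathbb Z_r$. Modulo the centre, it classifies abelian sixfolds $A$ up to prime-to-$r$ isogeny, with level structure and an action of $\mathcal O_{B_d}\otimes\mathcal O_F$ satisfying the determinant condition. Polarisations exist and are unique up to $F^\times$, so we omit them. The model $\mathcal Y$ of $Y_d$ classifies abelian surfaces, and $\theta(A)=A\otimes\mathcal O_F$.

These models are free quotients of fine moduli schemes by finite groups. Our constructions on $A[r^\infty]$ are invariant under scalars, so they descend. Hecke correspondences prime to $r$ are finite étale and preserve $A[r^\infty]$.

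**Cohomology.** For a threefold $X_d$, put $H_d=H^3(X_{d,\overline{\mathbb Q}},\mathbb Z_p(2))_{\mathfrak m}$. We use two facts.

- By (b), $H^i(X_{d,\overline{\mathbb Q}},\mathbb F_p)_{\mathfrak m}=0$ for $i\ne3$ [CT, §7.5]. This passes to our quotient by the centre by Hochschild–Serre and duality.
- $H_d\otimes\overline{\mathbb Q}_p$ is a direct sum of Hecke eigenspaces of Hilbert eigenforms $\pi$. The $\pi$-eigenspace is a direct sum of copies of $(\otimes\mathrm{Ind}\,\rho_\pi)(-1)$, where $\det\rho_\pi$ is cyclotomic. See [Re] for the semisimplification and [N2] for semisimplicity.

By the first fact, $H_d$ is torsion free, and for every field $L\supset\mathbb Q$,
$$H^4(X_{d,L},\Lambda(2))_{\mathfrak m}=H^1(L,H_d/p^n).\tag{1}$$
The cycle $[Y_d]$ thus defines $c_d\in H^1(\mathbb Q,H_d)$. By good reduction, $c_d$ is unramified away from $\Sigma$ and $d$, and is crystalline at $p$ [N1, Theorem 3.1].

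**The condition at $p$.** Any Galois map $H_d\to N_n$ sends $H^1_f(\mathbb Q_p,H_d)$ into the image of $H^1_f(\mathbb Q_p,N)$. Indeed, the Hodge–Tate weights lie in an interval of length $3$. The Fontaine–Laffaille functor is fully faithful there, and $H^1_f$ is the right exact functor $\mathrm{Ext}^1(\mathbf 1,-)$ on Fontaine–Laffaille modules [BK, §4]. The image of $H^1_f(\mathbb Q_p,N)$ is isotropic for the Tate pairing [BK, Proposition 3.8].

**Lemma 1.** *$H_d/I$ is a finite direct sum of Galois modules of the form $N$ or $N/p^j$.*

*Proof.* Assume $H_d\neq0$, and let $\mathbb T\subset\mathrm{End}(H_d)$ be the Hecke algebra. By [Ca], the $\rho_\pi$ come from a representation $\rho:G_F\to\mathrm{GL}_2(\mathbb T)$, and $\rho\bmod I\cong T_pE\otimes\mathbb T/I$. Put $R=(\otimes\mathrm{Ind}\,\rho)(-1)$.

By (b), $N_1$ is absolutely irreducible. So $\mathbb T[G_{\mathbb Q}]\to\mathrm{End}_{\mathbb T}R$ is onto, by Nakayama's lemma. Its kernel kills $H_d\otimes\overline{\mathbb Q}_p$, hence $H_d$. Morita equivalence gives $H_d\cong R\otimes_{\mathbb T}M$ for a $\mathbb T$-module $M$. Therefore $H_d/I\cong N\otimes_{\mathbb Z_p}M/IM$. ∎

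## 3. Good reduction

**Proposition 2.** *Let $\ell\notin\Sigma$ be inert in $F$, and let $\lambda:H^4(X_{1,\mathbb Q_{\ell^6}},\Lambda(2))\to\Lambda$ be an eigen linear form. There is an eigenfunction $f:X_\ell\to\Lambda$ with*
$$\mathrm{Per}(f)=(a_\ell(E)-\ell-\ell^2)\,\lambda([Y_1]).$$

*Proof.* Let $k=\overline{\mathbb F}_\ell$. Consider the projective $\mathcal Y$-scheme of $\mathcal O_B\otimes\mathcal O_F$-stable subgroups $H\subset(A\otimes\mathcal O_F)[\ell]$ of order $\ell^6$. Let $\mathcal Y'$ be the closure of its generic fibre, which has degree $\ell^3+1$ over $Y_1$. Dividing by $H$ gives $\theta':\mathcal Y'\to\mathcal X$; the determinant condition holds by flatness. The generic fibre of $\theta'_*[\mathcal Y']$ is $T_\ell[Y_1]$. We compute its special fibre.

*Components dominating a component of $\mathcal Y_k$.* Over an ordinary geometric point, the connected and étale parts of $(A\otimes\mathcal O_F)[\ell]$ are simple, because $\ell$ is inert. So $H$ is either the kernel of Frobenius or étale. Let $Z_m$ and $Z_e$ be the corresponding parts of $[\mathcal Y'_k]$.

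On a lift of an ordinary point, exactly one of the $\ell^3+1$ subgroups is multiplicative. Hence $Z_m$ and $Z_e$ have degrees $1$ and $\ell^3$ over $\mathcal Y_k$. We have $\theta'=\mathrm{Fr}\circ\theta$ on $Z_m$, and $\mathrm{Fr}\circ\theta'=\theta$ on $Z_e$. Since $\mathrm{Fr}_*\theta_*[\mathcal Y_k]=\ell\,\theta_*[\mathcal Y_k]$ and $\mathrm{Fr}_*$ is injective on cycles,
$$\theta'_*(Z_m+Z_e)=(\ell+\ell^2)\,\theta_*[\mathcal Y_k].$$

*Components over supersingular points.* By Deuring's correspondence, the supersingular points of $\mathcal Y_k$ form the set $Y_\ell$. Fix one, $A_0$. Varying the level structure on $A_0\otimes\mathcal O_F$ gives a Hecke-equivariant map $X_\ell\to\mathcal X(k)$, $x\mapsto A_x$, compatible with $\theta$.

After Morita equivalence, the Dieudonné module of $A_x[\ell]$ is a sum of planes $M_i$, $i\in\mathbb Z/3$. Frobenius and Verschiebung shift $i$ in opposite directions. Both have kernel and image $\bigoplus W_i$, for certain lines $W_i\subset M_i$.

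A subgroup $H$ whose quotient satisfies the determinant condition corresponds to lines $L_i\subset M_i$. If $L_i\ne W_i$, stability forces $L_{i\pm1}=W_{i\pm1}$. So these subgroups form three projective lines $R_i(x)$, on which only $L_i$ varies. Each maps to $\mathcal X_k$ by $H\mapsto A_x/H$.

The part of $[\mathcal Y'_k]$ over $y\in Y_\ell$ is therefore $\sum_i m_i[R_i(\theta y)]$. The multiplicities $m_i$ do not depend on $y$. Indeed, by Serre–Tate, the pullback of $\mathcal Y'$ to the completed local ring at $y$ is determined by the $\ell$-divisible group, which is the same for all $y$.

Let $z(x)$ be the pushforward of $\sum_i m_i[R_i(x)]$ to $\mathcal X_k$. The map $x\mapsto z(x)$ is Hecke-equivariant. Each $z(x)$ is defined over $\mathbb F_{\ell^6}$, since $\mathrm{Fr}^2$ fixes the point $A_x$ and $\mathrm{Fr}^3$ fixes the indices $i$. We have proved
$$\theta'_*[\mathcal Y'_k]=(\ell+\ell^2)\,\theta_*[\mathcal Y_k]+\sum_{y\in Y_\ell}z(\theta y).\tag{2}$$

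Define $f(x)$ as the image of the class of $z(x)$ under
$$H^4(\mathcal X_{\mathbb F_{\ell^6}},\Lambda(2))\cong H^4(\mathcal X_{\mathbb Z_{\ell^6}},\Lambda(2))\to H^4(X_{1,\mathbb Q_{\ell^6}},\Lambda(2))\xrightarrow{\lambda}\Lambda .$$
Then $f$ is eigen, and (2) gives the formula. ∎

## 4. Bad reduction

Call a prime $r\notin\Sigma$ *admissible* if it is inert in $F$ and
$$r^{12}\not\equiv1\pmod p,\qquad a_r(E)\equiv r^3+1\pmod{p^n}.$$
Write $\breve{\mathbb Q}_q$ for the completed maximal unramified extension of $\mathbb Q_q$.

**Proposition 3.** *Let $\ell\neq q$ be admissible, and let $f:X_\ell\to\Lambda$ be an eigenfunction. There is an eigen linear form $\psi:H^4(X_{\ell q,\breve{\mathbb Q}_q},\Lambda(2))\to\Lambda$ with*
$$\psi([Y_{\ell q}])=4(q-1)\,\mathrm{Per}(f).$$

In this section $X,Y$ denote $X_{\ell q},Y_{\ell q}$ over $\breve{\mathbb Q}_q$, and $k=\overline{\mathbb F}_q$. Let $\varphi$ be the geometric Frobenius over $\mathbb F_{q^6}$. Let $X^{ss}\subset X^{an}$ be the tube of the supersingular locus. We construct a class on a period domain, pull it back to $X^{ss}$, and extend it to $X$.

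### 4.1. Extending classes from the tube

**Lemma 4.** *The restriction $H^3(X,\Lambda(2))\to H^3(X^{ss},\Lambda(2))$ is bijective on $\varphi$-invariants.*

*Proof.* Let $X^\circ\subset\mathcal X_k$ be the non-supersingular locus, and let $j$ be the inclusion of the generic fibre. The cohomology of $X^{ss}$ is that of the supersingular locus with coefficients in $Rj_*\Lambda$ [Be, §3]. We show:

$(*)$ *Modulo $p$, the eigenvalues of $\varphi$ on $H^*_c(X^\circ,R\Psi\Lambda)$ lie in $\{1,q^{18}\}$.*

By Hochschild–Serre for inertia, the eigenvalues on $H^*_c(X^\circ,Rj_*\Lambda(2))$ then lie in $\{q^{\pm6},q^{\pm12}\}$. None equals $1$, so the lemma follows by excision.

*Step 1: $X^\circ$ is a hexagon.* The maximal order at $q$ is $\mathbb Z_{q^6}[\Pi]$, with $\Pi^2=q$. The covariant Dieudonné module of a point is $M=\bigoplus_{i\in\mathbb Z/6}M_i$, with each $M_i$ of rank two. Verschiebung $\mathsf V$ has degree $1$ and $\Pi$ has degree $3$, and both have colength one in each degree. Put $\mathrm{Lie}_i=M_i/\mathsf VM_{i-1}$ and $U=\mathsf V^{-1}\Pi$.

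Call $i$ *critical* if $\Pi:\mathrm{Lie}_i\to\mathrm{Lie}_{i+3}$ vanishes, or equivalently if $UM_i=M_{i+2}$. The local model is a product of three copies of Drinfeld's ([Zi]; [RZ, Ch. 3]). That is, $\mathcal X$ is étale locally
$$x_0x_3=x_1x_4=x_2x_5=q,$$
where $x_i$ represents $\Pi:\mathrm{Lie}_i\to\mathrm{Lie}_{i+3}$.

The set of critical indices thus meets every pair $\{i,i+3\}$. If it contains $\{0,2,4\}$ or $\{1,3,5\}$, then $U^6=q^3\mathsf V^{-6}$ preserves a lattice, and the point is supersingular. Otherwise it consists of three or four consecutive indices.

Let $C_i\subset X^\circ$ be the locus where $i-1,i,i+1$ are critical. Then $\mathcal X$ is strictly semistable along $X^\circ=\bigcup C_i$, and the $C_i$ are smooth. The only intersections are the disjoint surfaces $D_i=C_i\cap C_{i+1}$.

*Step 2: each side is a $\mathbb P^1$-bundle.* Pass to perfections. This preserves étale cohomology, and over perfect rings $q$-divisible groups are equivalent to Dieudonné modules (Gabber; see [La]).

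On $C_1$ we have $\mathsf VM_4=\Pi M_2$ and $\mathsf V^{-1}M_0=\Pi^{-1}M_2$. So, given the other $M_i$, the only constraint on $M_5$ is that $M_5/\Pi M_2$ be a line in the plane $\Pi^{-1}M_2/\Pi M_2$. Varying $M_5$ changes $A$ by a quasi-isogeny and stays in $C_1$. The choices $M_5=UM_3$ and $M_5=U^{-1}M_1$ both satisfy the constraint, and they define $D_1$ and $D_0$ respectively.

Shifting indices, we get $\mathbb P^1$-bundles $\pi:C_i\to D_i$ which restrict to isomorphisms $t:D_{i-1}\to D_i$. Put $C=\coprod C_i$ and $D=\coprod D_i$.

On $D_0$, the modules $M$ and $UM$ agree outside degrees $5$ and $0$. The map $t^2$ replaces $M_5$ by $UM_3$, and then $M_0$ by $UM_4$. So $t^2(M)=UM$ and $t^{12}(M)=q^3\mathsf V^{-6}M$. The lattice $\mathsf V^{-1}M$ corresponds to the Frobenius twist of $A$, and we work modulo the centre. Hence
$$(t^*)^{12}=\varphi\quad\text{on }H^*_c(D,\Lambda).$$

On a fibre of $C_1\to D_1$, the bundles $\mathrm{Lie}_2$ and $\mathrm{Lie}_3$ are constant, and $\mathrm{Lie}_5=\mathcal O(-1)$. The Frobenius pullback of $\mathrm{Lie}_0$ is $\mathsf V^{-1}M_0/M_5=\mathcal O(1)$. The divisors $D_0$ and $D_1$ are cut out by $\mathrm{Lie}_5\to\mathrm{Lie}_2$ and $\mathrm{Lie}_3\to\mathrm{Lie}_0$. So their line bundles have degrees $1$ and $1/q$ on the perfected fibre.

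*Step 3: the eigenvalues.* The weight filtration on $R\Psi\Lambda$ [Sa, §2] gives a spectral sequence converging to $H_c^*(X^\circ,R\Psi\Lambda)$. Its first page has rows
$$H^{a-2}_c(D)(-1)\xrightarrow{\text{Gysin}}H^a_c(C)\xrightarrow{\text{restriction}}H^a_c(D),$$
where $C_i$ and $C_{i+1}$ carry opposite signs along $D_i$. By the projective bundle formula, each row has the following subcomplex and quotient:
$$H_c^a(D)\xrightarrow{\,1-t^*\,}H_c^a(D),\qquad H_c^{a-2}(D)(-1)\xrightarrow{\,q^{-1}-(t^*)^{-1}\,}H_c^{a-2}(D)(-1).$$
The second map is computed from the projection formula and the degrees in Step 2.

On the cohomology of the first complex $t^*=1$, so $\varphi=1$. On that of the second $t^*=q$, so $\varphi=q^{12}\cdot q^6$. This proves $(*)$. ∎

### 4.2. The period map

Write $F_q=F\otimes\mathbb Q_q$, and let $\mathcal T$ be the tree of $\mathrm{PGL}_2(F_q)$. Let $J\subset\mathrm{PGL}_2(F_q)$ be the subgroup where the determinant has even valuation. Let $G$ be the $\mathbb Q$-group $(B_\ell\otimes F)^\times/F^\times$. For a space $Z$ with an action of $J$, put
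$$\langle Z\rangle=(G(\mathbb Q)\cap J)\backslash\big(Z\times G(\mathbb A_f^q)/K^q\big).$$
This is a finite union of quotients $\Gamma\backslash Z$, with $\Gamma$ acting freely and cocompactly on $\mathcal T$. It carries the Hecke correspondences prime to $q$. The even and odd vertices of $\langle\mathcal T\rangle$ form two copies of $X_\ell$. Define $\langle\ \rangle^\flat$ in the same way from $B_\ell^\times/\mathbb Q^\times$.

The uniformisation theorems [Dr] and [RZ, Theorem 6.30], taken modulo the centre, give
$$Y^{an}=\langle\Omega\rangle^\flat,\qquad X^{ss}=\langle\mathcal M\rangle,$$
compatibly with Hecke correspondences. Here $\Omega$ is Drinfeld's half plane for $\mathbb Q_q$. The space $\mathcal M$ is the generic fibre of the height zero Rapoport–Zink space of $A_0\otimes\mathcal O_F$, for a point $A_0\in\mathcal Y(k)$. The map $\theta$ is induced by $\Omega\to\mathcal M$.

These identifications, and the period map below, commute with $\varphi$. The reason is that, up to isogeny, $A_0$ has a model over $\mathbb F_{q^6}$ whose Frobenius is the central element $q^3$.

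For $A_0\otimes\mathcal O_F$, the fixed vectors of $U$ in $(M_0\oplus M_2\oplus M_4)[1/q]$ form a plane over $F_q$. Since $\Pi$ identifies degrees $i$ and $i+3$, a Hodge filtration amounts to three lines. This gives the period map [RZ, Ch. 5]
$$(z_1,z_2,z_3):\mathcal M\to(\mathbb P^1)^3 .$$
It is equivariant for the action of $J$ through the three embeddings $\tau_i:F_q\to\mathbb Q_{q^6}$. On $\Omega$ it is the diagonal.

Write $L_i=\tau_i(L)$. Call $z$ *stable* if, for each $L\in\mathbb P^1(F_q)$, at most one $i$ has $z_i=L_i$. In characteristic $q$ we use the same term with $L\in\mathbb P^1(\mathbb F_{q^3})$. Let $\mathcal W$ be the open analytic space of stable points.

The period map lands in $\mathcal W$. Indeed, $L$ spans a sub-isocrystal of rank $6$ and slope $1/2$. It meets the Hodge filtration in dimension $2\,\#\{i:z_i=L_i\}$, which is at most $3$ by weak admissibility. So the analytic subspaces $\{z_i=L_i,\ z_j=L_j\}$ of $\mathcal M$, for $i\neq j$, have no classical points and are empty.

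### 4.3. A formal model of the period domain

**Lemma 5.** *$\mathcal W$ has a $J$-equivariant strictly semistable formal model $\mathcal P$ over $\mathbb Z_{q^6}$ with dual graph $\mathcal T$. Write $P_v$ for the components of $\mathcal P_k$ and $S_e$ for their intersections. The model carries an equivariant line bundle $\omega$, and the following hold.*

(i) *$H^3(P_v,\Lambda)=H^3(S_e,\Lambda)=0$, and $\varphi$ acts on $H^2(S_e,\Lambda)$ by $q^6$.*

(ii) *The class $c_1(\omega)\cdot S_e\in H^4(P_v,\Lambda(2))$ is the same for all edges $e$ at $v$.*

(iii) *The diagonal extends to the standard formal model $\widehat\Omega$. The divisor $P_v$ pulls back to the component of $\widehat\Omega_k$ indexed by $v$, or to zero if there is none. On every component of $\widehat\Omega_k$, the bundle $\omega$ has degree $2(q-1)$.*

*Proof. Construction.* Through $\tau_i$, the tree $\mathcal T$ with its ends is a retract of the Berkovich line. For stable $z$, no two of the $z_i$ retract to the same end. So the three retractions have a median $m(z)\in\mathcal T$, and $m$ is continuous and equivariant.

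Let $v_0,v_1$ be the vertices $|z|=1$ and $|z|=|q|$. Then:

- $m(z)=v_0$ if and only if the reduction of $z$ is stable;
- $m(z)=v_1$ if and only if the reduction of $z/q$ is stable;
- $m(z)$ lies strictly between them if and only if the median of the $|z_i|$ lies in $(|q|,1)$.

Take the $q$-adic completion of $(\mathbb P^1)^3\times\{xy=q\}$, with coordinates $(u,x,y)$. Consider the open subset whose special fibre is defined by these conditions:

- where $x\ne0$, the point $xu$ is stable;
- where $y\ne0$, the point $u/y$ is stable;
- where $x=y=0$, at most one $u_i$ is $0$ and at most one is $\infty$.

Divide by $\mathbb G_m$, acting by $(u/\alpha,\alpha x,y/\alpha)$. The quotient is covered by the slices $u_i=1$, so it is strictly semistable. The map $z=xu$ identifies its generic fibre with $m^{-1}([v_0,v_1])$, with $|x|$ equal to the median of the $|z_i|$.

An element $\left(\begin{smallmatrix}a&qb\\c&d\end{smallmatrix}\right)$ of the edge stabiliser acts by
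$$u\mapsto\frac{au+yb}{xcu+d},$$
and this preserves the three conditions. The open subsets $x\neq0$ and $y\ne0$ are the stable loci in $(\mathbb P^1)^3$ for the coordinates $z$ and $z/q$. The stabilisers of $v_0$ and $v_1$ act on them. Gluing the $J$-translates of this edge chart along these open subsets gives $\mathcal P$.

The bundles $u_i^*\Omega^1_{\mathbb P^1}$ descend to the quotient and glue to equivariant line bundles $\omega_i$, with $dz_i=x\,du_i$. Put $\omega=\omega_1\otimes\omega_2$.

By symmetry it suffices to treat $v=v_0$. We index the edges at $v$ by $L\in\mathbb P^1(\mathbb F_{q^3})$. The edge above is $L=0$, and in its chart $P_v=\{y=0\}$ and $S_0=\{x=y=0\}$.

*(i).* The surface $S_0$ is the split toric del Pezzo surface of degree six. Its six affine charts have coordinates $(u_a/u_b,\,u_b/u_c)$, for $\{a,b,c\}=\{1,2,3\}$. This gives the assertions about $S_e$.

The smooth threefold $P_v$ is proper, by the valuative criterion. Take a stable point $z$ over a valued field containing $k$. Either its reduction is stable, or two coordinates reduce to a unique $L$, which we move to $0$. In the second case the unique extension is obtained by taking $x$ to be a coordinate of median valuation and $u=z/x$.

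Since $H^1(S_L)=0$, the group $H^3(P_v)$ injects into $H^3$ of the stable locus. That locus is the complement in $(\mathbb P^1)^3$ of finitely many lines defined over $\mathbb F_{q^3}$. So its $H^3$ embeds in a sum of copies of $\Lambda(-2)$. Thus $\varphi=q^{12}$ on $H^3(P_v)$. By Poincaré duality also $\varphi=q^6$ there, so $H^3(P_v)=0$.

*(ii).* Let $Z_{i,L}\subset P_v$ be the closure of $\{z_i=L_i\}$. The divisors $Z_{1,L}$ and $Z_{2,L}$ are disjoint. On the stable locus this is the definition of stability. On $S_0$, the divisor $Z_{i,L}$ lies in $\{u_i=0\}$ if $L=0$, and in $\{u_i=\infty\}$ otherwise. The other $S_{L'}$ are translates of $S_0$.

Consider the rational section $dz_i/(z_i-L_i)^2$ of $\omega_i$, read as $dz_i$ if $L=\infty$. Substituting $z_i=xu_i$ and translating shows that it has a simple pole along $S_L$ and a simple zero along every other $S_{L'}$. Writing $S=\sum_L S_L$, we get the equality of divisor classes
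$$2Z_{i,L}=S-\omega_i-2S_L .$$
The $S_L$ are disjoint, so $S\cdot S_L=S_L^2$. Hence
$$0=4\,Z_{1,L}\cdot Z_{2,L}=(S-\omega_1)(S-\omega_2)+2\,c_1(\omega)\cdot S_L .$$
The first term on the right does not depend on $L$, which proves (ii).

*(iii).* The edge chart of $\widehat\Omega$ is $\{xy=q\}$ with the smooth $\mathbb F_q$-rational points removed. Map it to $\mathcal P$ by $u=(1,1,1)$. The stability conditions hold because $L_i=L_j$ with $i\ne j$ forces $L\in\mathbb P^1(\mathbb F_q)$.

The assertion on divisors follows from the equations $x=0$ and $y=0$. Each $\omega_i$ pulls back to the sheaf of logarithmic differentials, generated on this chart by $dz/z$. That sheaf has degree $(q+1)-2$ on each component. ∎

### 4.4. Proof of Proposition 3

Work over $\breve{\mathbb Z}_q$. For a formal scheme $\mathcal Z$, let $H^*(\mathcal Z,\mathcal Z_\eta)$ be the cohomology of the mapping fibre of $R\Gamma(\mathcal Z_k)\to R\Gamma(\mathcal Z_\eta)$. A vertical Cartier divisor gives a line bundle trivialised on $\mathcal Z_\eta$. By Kummer theory it has a functorial class in $H^2(\mathcal Z,\mathcal Z_\eta;\Lambda(1))$.

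View $f$ as a function on the vertices of $\langle\mathcal T\rangle$. Let $\delta_f$ be the class of $\sum_vf(v)P_v$ on $\langle\mathcal P\rangle$. With coefficients $\Lambda(2)$, we have an exact sequence
$$H^3(\langle\mathcal P\rangle_k)\to H^3(\langle\mathcal W\rangle)\xrightarrow{\partial}H^4(\langle\mathcal P\rangle,\langle\mathcal W\rangle)\to H^4(\langle\mathcal P\rangle_k).$$
Apply Mayer–Vietoris to the even and odd components, and use Lemma 5(i). The first group is a quotient of $\bigoplus H^2(S_e,\Lambda(2))$, so $\varphi$ acts on it by $q^{-6}$. The last group embeds in $\bigoplus H^4(P_v,\Lambda(2))$.

The divisor $\sum_w P_w$ is principal. So the restriction of $c_1(\omega)\cup\delta_f$ to $P_v$ is
$$\sum_{e=(v,w)}\big(f(w)-f(v)\big)\,c_1(\omega)\cdot S_e .$$
This vanishes by Lemma 5(ii), because $T_qf=(q^3+1)f$. Since $q^{-6}-1$ is a unit, there is a **unique** $\varphi$-invariant class $\eta_f\in H^3(\langle\mathcal W\rangle,\Lambda(2))$ with
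$$\partial\eta_f=c_1(\omega)\cup\delta_f .$$

Pull $\eta_f$ back to $X^{ss}$ by the period map. By Lemma 4 it extends uniquely to a $\varphi$-invariant class $\eta\in H^3(X,\Lambda(2))$. Hecke correspondences prime to $q$ preserve $\omega$ and commute with all these maps. By uniqueness, $\eta$ is eigen.

Define $\psi(c)=\mathrm{tr}(\eta\cup c)$, using the trace
$$H^7(X,\Lambda(4))\to H^1(\breve{\mathbb Q}_q,\Lambda(1))=\Lambda.$$
The $T_v$ are symmetric, so $\psi$ is eigen. By the projection formula, $\psi([Y])=\mathrm{tr}_Y(\theta^*\eta)$.

The curve $Y$ has the regular proper model $\langle\widehat\Omega\rangle^\flat$. Pushforward from this model to $\operatorname{Spec}\breve{\mathbb Z}_q$ commutes with $\partial$, and on the base $\partial$ is the valuation up to sign. So $\mathrm{tr}_Y(\theta^*\eta)$ is, up to sign, the degree of $\omega$ on the pullback of $\sum f(v)P_v$.

The components of $\langle\widehat\Omega\rangle^\flat_k$ are indexed by two copies of $Y_\ell$. By Lemma 5(iii), the degree is $2(q-1)\cdot2\,\mathrm{Per}(f)$. Changing the sign of $\psi$ if necessary finishes the proof. ∎

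## 5. Proof of the Theorem

**Lemma 6.** (i) *If $r$ is admissible, then $H^1_{ur}(\mathbb Q_r,N_n)\cong\Lambda$.*

(ii) *A nonzero class $c\in H^1(\mathbb Q,N_1)$ has nonzero localisation at infinitely many admissible primes.*

*Proof.* (i) Frobenius at $r\mathcal O_F$ acts on $E[p^n]$ as $\mathrm{diag}(1,r^3)$. So Frobenius at $r$ acts on $N_n$ as $r^{-1}\oplus\sigma\oplus r\sigma\oplus r^2$, where $\sigma$ cyclically permutes a basis of $\Lambda^3$. Since $r^6\not\equiv1\pmod p$, the coinvariants are $\Lambda$.

(ii) Let $L$ be the field generated by $\tilde F$ and the $E^\tau[p^n]$. By (a), there is $\alpha\in\mathbb F_p^\times$ with $\alpha^{12}\ne1$. Take $\gamma\in\mathrm{Gal}(L/\mathbb Q)$ permuting the embeddings of $F$ cyclically.

By (b), we can multiply $\gamma$ by an element of $\mathrm{Gal}(L/\tilde F)$ so that it acts on $\mu_p$ by $\alpha$ and $\gamma^3$ acts on $E[p]$ as $\mathrm{diag}(1,\alpha^3)$. Replace $\gamma$ by its prime-to-$p$ part. Then $\gamma^3$ has eigenvalue exactly $1$ on $E[p^n]$. So primes outside $\Sigma$ with Frobenius $\gamma$ are admissible.

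By (b) again, $\mathrm{Gal}(L/\mathbb Q)$ contains the central element $(-1,-1,-1)$, which acts on $N_1$ by $-1$. Hence $H^1(L/\mathbb Q,N_1)=0$. So $c|_{G_L}:G_L\to N_1$ is nonzero, and it is onto by irreducibility. Choose a lift $\tilde\gamma$ with $c(\tilde\gamma)\notin(\gamma-1)N_1$, and apply Chebotarev's theorem. ∎

Let $\mathrm{Sel}\subset H^1(\mathbb Q,N)$ be the preimage of $H^1_f(\mathbb Q,V)$. Its classes are unramified outside $\Sigma$, by weights. It is a finite free $\mathbb Z_p$-module, and $\mathrm{Sel}/p$ injects into $H^1(\mathbb Q,N_1)$.

At each $v\ne p$, the representation $V$ is pure of weight $-1$ in the sense of weight–monodromy, because it is potentially a twisted tensor product of Tate modules of elliptic curves. So $H^0(\mathbb Q_v,V)=0$. Duality and the Euler characteristic formula give $H^1(\mathbb Q_v,V)=0$. Choose $b$ such that $p^b$ kills $H^1(\mathbb Q_v,N)$ for all $v\in\Sigma\setminus\{p\}$.

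Since $\Theta\ne0$, Lemma 1 gives a Galois map $H_1/I\to N$ sending $c_1$ to $p^as_0$, for some $a\ge0$ and $s_0\in\mathrm{Sel}\setminus p\,\mathrm{Sel}$. So $\mathrm{Sel}$ has rank at least one. Suppose that its rank is at least two, and fix $n>a+b$.

**The first prime.** By Lemma 6, choose an admissible $\ell$ at which $s_0$ generates $H^1_{ur}(\mathbb Q_\ell,N_n)$. As $p\nmid6$, the class $p^as_0$ has order $p^{n-a}$ in $H^1(\mathbb Q_{\ell^6},N_n)$. Some $\Lambda$-valued linear form preserves this order. Through (1), it gives an eigen form $\lambda$ with $\lambda([Y_1])$ of order $p^{n-a}$. The factor
$$a_\ell(E)-\ell-\ell^2\equiv(\ell-1)^2(\ell+1)\pmod{p^n}$$
is a unit. So Proposition 2 gives an eigenfunction $f$ on $X_\ell$ with $\mathrm{Per}(f)$ of order $p^{n-a}$.

**The second prime.** Take an element of $\mathrm{Sel}$ independent of $s_0$ modulo $p$, and subtract a suitable multiple of $s_0$. This gives $s\in\mathrm{Sel}\setminus p\,\mathrm{Sel}$ with image zero in $H^1(\mathbb Q_\ell,N_n)$. Choose an admissible $q\ne\ell$ at which $s$ generates $H^1_{ur}(\mathbb Q_q,N_n)$.

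The field $\breve{\mathbb Q}_q$ has cohomological dimension one, so its $H^1$ is right exact. By (1), the form $\psi$ of Proposition 3 therefore factors through
$$H^1\big(\breve{\mathbb Q}_q,\,H_{\ell q}/(I,p^n)\big).$$
Hence $c_{\ell q}$ has order at least $p^{n-a}$ in this group.

By Lemma 1, the coefficient module is a sum of modules $N/p^j$ with $j\le n$. Project to a summand that preserves the order, and embed it in $N_n$. The embedding is injective on $H^1(\breve{\mathbb Q}_q,-)$, because $N$ is unramified at $q$. We obtain $\kappa\in H^1(\mathbb Q,N_n)$ whose restriction to inertia at $q$ has order at least $p^{n-a}$.

**Reciprocity.** The local Tate pairings $\langle s,\kappa\rangle_v$ sum to zero. We examine them in turn.

- At $\infty$ the term vanishes because $p$ is odd.
- At primes outside $\Sigma\cup\{\ell,q\}$ it vanishes because both classes are unramified.
- At $p$ it vanishes by §2.
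- At $\ell$ it vanishes by the choice of $s$.
- At $v\in\Sigma\setminus\{p\}$ it is killed by $p^b$.
- At $q$ it has order at least $p^{n-a}$, because $s$ generates $H^1_{ur}$, which is dual to $H^1/H^1_{ur}$.

Thus $n-a\le b$, a contradiction. So $\mathrm{Sel}$ has rank one. ∎
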